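\documentclass[reprint,amsmath,amssymb,aps,prl,floatfix]{revtex4-2}

\usepackage{bm}
\usepackage{bbold}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\x}{\bm{x}}
\newcommand{\p}{\bm{p}}
\newcommand{\xxi}{\bm{\xi}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tp}{\mathrm{T}}
\newcommand{\Ef}{E_\mathrm{f}}
\newcommand{\kB}{k_\mathrm{B}}
\newcommand{\ton}{t_\mathrm{on}}
\newcommand{\toff}{t_\mathrm{off}}

\begin{document}

\title{Single-pulse matter-wave lensing of repulsive quantum mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dual-species atom interferometers need mixtures in which every component expands very slowly. Magic-wavelength lenses achieve this with one pulse per independent direction, but their theory for interacting mixtures rests on the Thomas-Fermi approximation and excludes Bose-Fermi mixtures. We show that one isotropic magic pulse collimates any repulsive mixture in three dimensions, whatever its statistics, temperature and initial trap. After an expansion time $T$ the remaining energy obeys a sharp bound of order $T^{-2}$, and all species share one scaling up to an explicit error. For non-magic or anisotropic lenses with relative mismatch $\epsilon$, a trap ramp followed by one pulse reaches order $\epsilon/T$. No sequence that keeps the relative size of the clouds within $O(\epsilon)$ of its initial value can guarantee a better rate.
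\end{abstract}

\maketitle

\subsection{Introduction}

Ultracold atomic mixtures are used to form molecules, to study impurities and coupled superfluids~\cite{Baroni}, and to compare the free fall of different atoms by interferometry~\cite{Asenbaum}. Observing them for several seconds requires expansion energies in the picokelvin range. For one species such energies are reached by delta-kick collimation, in which a brief harmonic potential stops the expanding cloud~\cite{Chu,Ammann,Kovachy,Deppner}.

A mixture is harder to collimate, because its components feel different lens strengths and also push on each other. Corgier \emph{et al.}~\cite{Corgier} designed a multi-pulse sequence for two condensates whose mutual interaction is tuned to zero. M\"uller \emph{et al.}~\cite{Mueller} recently demonstrated collimation by trap quenches in space and extended it numerically to two species, again without interspecies interaction.

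Meister and Roura~\cite{MeisterRoura} showed that this interaction can stay on if the trap and the lenses use a \emph{magic} wavelength, at which the optical potential per unit mass is the same for all species. A mixture of Bose-Einstein condensates (BECs) then follows a single Thomas-Fermi scaling solution~\cite{Castin,Kagan}, and two pulses collimate a cylindrically symmetric cloud. As they point out, their method does not cover Bose-Fermi mixtures, whose components obey different scaling laws. Moreover, the Thomas-Fermi approximation deteriorates for well-collimated clouds~\cite{Schwersenz}. The exact theory of delta-kick cooling by Dupays \emph{et al.}~\cite{Dupays} also relies on self-similar dynamics.

In this article we show that no scaling solution is needed. If the interactions are repulsive, \emph{one} isotropic magic pulse reduces the energy of any mixture at least as much as that of an ideal gas with the same initial size and energy. The mixture may contain bosons and fermions and may come from any trap. We also bound its deviation from a common expansion, and we determine the best collimation rate when the wavelength is not magic and the relative size of the clouds has to be kept.

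Our tool is the pseudo-conformal law, which is well known as a source of decay estimates for nonlinear Schr\"odinger equations~\cite{GinibreVelo,Carles}, hard spheres~\cite{Illner} and kinetic equations~\cite{DolbeaultRein}. The law itself is not ours. What is new, to our knowledge, is the set of lensing and shape bounds for mixtures, together with the matching upper and lower bounds at non-magic wavelengths.

\subsection{Common expansion of repulsive mixtures}

We work in a freely falling frame centered on the lens and neglect gravity gradients. Atom $a$ belongs to species $j(a)$ and has mass $m_a$. After the release at $t=0$ the Hamiltonian is
\begin{equation}\label{eq:H}
 H=\sum_a\Big[\frac{\p_a^2}{2m_a}+\frac{m_a}{2}\,u(t)\,\x_a^\tp A_{j(a)}\x_a\Big]+U ,
\end{equation}
where $u(t)$ is the lens strength and $U$ the interaction. The constant symmetric matrices $A_j$ have eigenvalues in $[1-\epsilon,1+\epsilon]$ with $0\le\epsilon<1$. Any confining harmonic lens can be normalized in this way. An isotropic magic lens has $\epsilon=0$, which we assume in this section and the next.

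We call the mixture \emph{repulsive} if
\begin{equation}\label{eq:rep}
 U\ge0,\qquad W\equiv-2U-\sum_a\x_a\cdot\nabla_aU\ge0 .
\end{equation}
This holds for pair potentials $\phi_{jk}(r)\ge0$ with nonincreasing $r^2\phi_{jk}(r)$. Examples are the powers $r^{-n}$ with $n\ge2$ and their hard-sphere limit, which models any positive scattering length. For these interactions our results concern the exact many-body dynamics. They hold equally for mean-field models whose interaction energy density $\frac12\sum_{jk}g_{jk}n_jn_k$ is nonnegative. This includes two condensates with $g_{11},g_{22}\ge0$ and $g_{12}\ge-\sqrt{g_{11}g_{22}}$, and Bose-Fermi mixtures with $g_\mathrm{BB},g_\mathrm{BF}\ge0$.

Let $E$ be the kinetic plus interaction energy of the whole mixture, and let $I=\sum_am_a\langle\x_a^2\rangle$. The initial state may be pure or mixed. We only assume that the initial values $E_0$ and $I_0$ are finite and that $\dot I(0)=0$, as for any stationary state. They define the frequency
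\begin{equation}
 \omega_0=\sqrt{2E_0/I_0}\,,
\end{equation}
which for an ideal gas in an isotropic trap is the trap frequency.

For a scale factor $\lambda(t)$ consider
\begin{equation}\label{eq:Q}
 Q=\sum_a\frac{\big\langle(\lambda\p_a-\dot\lambda m_a\x_a)^2\big\rangle}{2m_a}+\lambda^2\langle U\rangle .
\end{equation}
Thus $Q/\lambda^2$ is the energy that remains when the flow $\dot\lambda\x/\lambda$ is removed from all species. Let $\lambda$ solve the classical equation $\ddot\lambda+u\lambda=0$, which at a magic wavelength is the same for every atom. As derived in the Appendix, one then has
\begin{equation}\label{eq:mono}
 \dot Q=-\lambda\dot\lambda\,\langle W\rangle\le0\qquad\text{while }\lambda,\dot\lambda\ge0 .
\end{equation}

This inequality controls the shape of the mixture. Let $f_j(t)$ be the normalized density of species $j$ in the coordinates $\xxi=\x/\lambda(t)$, and let $N_j$ be its atom number. We measure the distortion between two times by
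\begin{equation}\label{eq:delta}
 \delta^2(t_1,t_2)=\frac{\lambda^2(t_1)}{I(t_1)}\sum_jN_jm_j\,d^2\big(f_j(t_1),f_j(t_2)\big),
\end{equation}
where $d$ is the quadratic Wasserstein distance. In words, $\delta$ is the smallest mass-weighted rms displacement that turns the earlier rescaled densities into the later ones, in units of the cloud radius. It vanishes exactly for a common scaling by $\lambda$. Under the conditions of Eq.~\eqref{eq:mono} we find
\begin{equation}\label{eq:shape}
 \delta(t_1,t_2)\le\lambda(t_1)\sqrt{\frac{2Q(0)}{I(t_1)}}\int_{t_1}^{t_2}\frac{\dd t}{\lambda^2}\,.
\end{equation}
In free flight, with $\lambda=t$, this gives $\delta\le1/(\omega_0t_1)$ for all $t_2>t_1$. Bosons and fermions may therefore rearrange during the first few times $1/\omega_0$, but afterwards they expand with the same scale factor.

\subsection{Atomic lensing with a single pulse}

Let the mixture expand freely for a time $T$, and then apply one pulse $u=\omega_\mathrm{L}^2$ of any strength for the duration
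\begin{equation}\label{eq:pulse}
 \tau=\frac{1}{\omega_\mathrm{L}}\arctan\frac{1}{\omega_\mathrm{L}(T+s)},\qquad s=\frac{1}{\omega_0^2T}\,.
\end{equation}
For every repulsive mixture the energy after the pulse satisfies
\begin{equation}\label{eq:main}
 \Ef\le\frac{E_0}{1+\omega_0^2T^2}\le\frac{I_0}{2T^2}\,.
\end{equation}
This is our main result. Since $\Ef$ includes the remaining interaction energy, it bounds the kinetic energy in all three directions at all later times. The first inequality is sharp, because it becomes an equality for ideal gases in the thin-lens limit $\omega_\mathrm{L}\to\infty$.

The bound $I_0/(2T^2)$ also holds for $s=0$, even if $\dot I(0)\ne0$. The pulse can then be set without knowing the atom numbers, the scattering lengths or the trap. A differential sag enters only through $I_0$, and a differential release velocity does not enter at all.

A thin lens with $s=0$ is the kick $u=\gamma\,\delta_\mathrm{D}(t-T)$ of strength $\gamma=1/T$, where $\delta_\mathrm{D}$ is the Dirac function. In this case $\lambda=\min(t,T)$, and for $t_1\le T\le t_2$ Eq.~\eqref{eq:shape} yields
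\begin{equation}\label{eq:shape1}
 \delta(t_1,t_2)\le\frac{1}{\omega_0}\Big[\frac1{t_1}-\frac1T+\frac{t_2-T}{T^2}\Big].
\end{equation}
The collimated mixture thus keeps its shape for times short compared with $\omega_0T^2$.

If the shape in the trap has to be kept as well, one can add a diverging pulse, as proposed in Ref.~\cite{Dupays} to speed up scale-invariant gases. An intensity minimum of the magic light provides such a pulse. A kick of strength $-q<0$ at the release and one of strength $q/(1+qT)$ at time $T$ give
\begin{equation}\label{eq:two}
 \Ef\le\frac{E_0}{(1+qT)^2},\quad
 \delta(0,t)\le\frac{\omega_0}{q}+\frac{\omega_0t}{(1+qT)^2}\,.
\end{equation}
For $q\gg\omega_0$ even an interacting Bose-Fermi mixture is then magnified with little distortion, uniformly in the atom number at given $\omega_0$.

As an example we take the $^{41}$K-$^{87}$Rb ground state of Ref.~\cite{MeisterRoura} in the Gross-Pitaevskii model. It has $10^5$ atoms per species, trap frequencies $2\pi\cdot15\,(1,1,\sqrt2)\,$Hz, and scattering lengths $a_\mathrm{KK}=60a_0$, $a_\mathrm{RbRb}=100a_0$ and $a_\mathrm{KRb}=20a_0$. The two-pulse sequence of that work ends at about $0.6\,$s, with reported expansion energies of $3.4$ and $4.3\,$pK. For one thin pulse at $T=0.6\,$s, Eq.~\eqref{eq:main} and a variational bound on $I_0$ guarantee a mean energy per atom below $\kB\cdot1.15\,$pK. Neither species can therefore exceed $\kB\cdot2.3\,$pK per atom. The mass-weighted rms width, averaged over the axes, is below $0.35\,$mm at the lens and below $0.44\,$mm at $t=10\,$s, whereas Ref.~\cite{MeisterRoura} reports widths below $0.4\,$mm.

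\subsection{Non-magic laser wavelengths}

We now allow $\epsilon>0$ and write $\rho=(1+\epsilon)/(1-\epsilon)$. An isotropic lens at $1064\,$nm has $\epsilon\approx0.30$ for $^{41}$K-$^{87}$Rb, and a magic lens with curvatures in the ratio $1:1:2$ has $\epsilon=1/3$. Harmonic magnetic lenses are included too. For ideal gases a single thin pulse now leaves an energy of order $\epsilon^2E_0$, however late it is applied.

This floor can be removed by a trap whose frequency falls as $1/t$, the ramp known from the Efimovian expansion~\cite{Deng}. For $\omega_0T\ge1$ set $\ton=1/\omega_0$ and $\toff=\max(\ton,\epsilon T)$. Apply
\begin{equation}\label{eq:ramp}
 u(t)=\frac{1}{2(1-\epsilon)t^2}\qquad\text{for }\ton<t<\toff ,
\end{equation}
leave the potential off otherwise, and finish at time $T$ with a kick of strength $\gamma=T/(T^2+\toff^2)$. For every repulsive mixture this sequence gives
\begin{equation}\label{eq:upper}
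 \frac{\Ef}{E_0}\le4(2\rho-1)\max\Big\{\frac{1}{(\omega_0T)^2},\frac{\epsilon}{\omega_0T}\Big\}.
\end{equation}
Hence one confining potential of fixed geometry collimates any number of interacting species to arbitrarily low energy. Equation~\eqref{eq:upper} also shows that the rate $T^{-2}$ survives a mismatch up to $\epsilon=1/(\omega_0T)$.

The slower rate $\epsilon/T$ is unavoidable if the clouds have to keep their relative size. To see this, consider two ideal gases with $A_{1,2}=(1\mp\epsilon)\mathbb{1}$ that are initially stationary in the lens potential and have equal kinetic energies. Let $b_j(t)$ be the factors by which their rms radii have grown. We allow any $u(t)$, with any number of converging or diverging pulses, and require only that
\begin{equation}\label{eq:class}
 \rho^{-\ell}\le b_1(t)/b_2(t)\le\rho^{\ell}\qquad(0\le t\le T)
\end{equation}
for some $\ell\ge1$. Then, for $\omega_0T\ge1$,
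\begin{equation}\label{eq:lower}
 \frac{\Ef}{E_0}\ge c\,\frac{\epsilon}{\omega_0T},\qquad
 c=\frac{(\mathrm{e}\rho)^{-4\ell}}{4(1+2\rho+2\sqrt\ell)}\,.
\end{equation}
For this mixture the sequence~\eqref{eq:ramp} obeys condition~\eqref{eq:class} with $\ell=5/2$. The constant $c$ is small and not optimized, but it is independent of $T$ and has a positive limit as $\epsilon\to0$. For $\epsilon\omega_0T\ge1$ and bounded $\rho$, the two bounds therefore agree in their dependence on both $\epsilon$ and $T$.

At fixed $\epsilon>0$, every bounded size ratio satisfies Eq.~\eqref{eq:class} for some $\ell$. An isotropic lens can thus guarantee the rate $T^{-2}$ at bounded size ratio only if its wavelength is magic. This obstruction resembles Scherzer's theorem on the chromatic aberration of electron lenses~\cite{Scherzer}. It does not restrict sequences that send one species through an ever tighter focus.

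\subsection{Discussion}

The single-pulse scheme needs an isotropic lens, in place of the $1:1:2$ lens of Ref.~\cite{MeisterRoura}. Two equal crossed beams along $x$ and $y$ suffice if their waists along $z$ are $\sqrt2$ times their horizontal waists. Neglecting the weak axial confinement, their curvatures are proportional to $\mathrm{diag}(0,1,\frac12)$ and $\mathrm{diag}(1,0,\frac12)$, which add up to the identity.

The more demanding requirement is that the lens be harmonic across the expanded cloud~\cite{Schwersenz,Guyomard}, as our numerical example assumes. Time-averaged potentials~\cite{Albers} are one way to enlarge the harmonic region. If a thin lens changes the velocity of species $j$ by $-\x/T+\Delta\bm v_j(\x)$, then
\begin{equation}\label{eq:robust}
 \sqrt{2\Ef}\le\frac{\sqrt{I_0}}{T}+\Big[\sum_jm_j\int n_j|\Delta\bm v_j|^2\,\dd^3x\Big]^{1/2},
\end{equation}
with the densities $n_j$ taken at the lens. This accounts for anharmonicity, misalignment and wavelength errors together.

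Compared with Ref.~\cite{MeisterRoura} there are four gains: (i) one pulse suffices for any anisotropy of the source, (ii) interacting Bose-Fermi mixtures and finite temperatures are covered, (iii) no Thomas-Fermi approximation is made, so diffraction is included, and (iv) only the lens has to be magic, so evaporation can take place in a far-detuned or magnetic trap. In contrast to Refs.~\cite{Corgier,Mueller}, our non-magic sequence allows interspecies interaction and needs no numerical optimization. A sequence optimized for a particular mixture may of course do better than the general bound~\eqref{eq:upper}.

Our bounds concern sums over all species and are therefore weaker for a small minority component. They assume constant interactions and no losses. Attractive Bose-Fermi mixtures violate Eq.~\eqref{eq:rep} and would first have to be tuned to $g_\mathrm{BF}\ge0$. Within these limits, the results make interacting Bose-Fermi mixtures candidates for the long free-fall experiments now planned with pairs of condensates.

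\clearpage
\onecolumngrid

\section{Appendix: \\ Energy and shape bounds for repulsive mixtures}

We first derive a monotonicity law for general lens matrices $A_j$. From it we obtain the bounds for magic and non-magic lenses, and we then prove the lower bound and evaluate the example. Throughout, $u(t)$ is piecewise continuous apart from finitely many kicks. A kick of strength $\gamma$ leaves the positions unchanged and maps $\p_a\to\p_a-\gamma m_aA_{j(a)}\x_a$.

\subsection{Equations of motion for the moments}

Let $D=\frac12\sum_a\langle\x_a\cdot\p_a+\p_a\cdot\x_a\rangle$, and for matrices $X_j$ let $I_X=\sum_am_a\langle\x_a^\tp X_{j(a)}\x_a\rangle$. Ehrenfest's theorem for the Hamiltonian~\eqref{eq:H} gives
\begin{equation}\label{eq:moments}
 \dot I=2D,\qquad \dot D=2E+\langle W\rangle-uI_A,\qquad \dot E=-\frac u2\,\dot I_A .
\end{equation}
The second relation is the virial identity $\dot D=2K-\sum_a\langle\x_a\cdot\nabla_aU\rangle-uI_A$, where $K$ is the mean kinetic energy. The third is the energy balance $\frac{\dd}{\dd t}(E+uI_A/2)=\dot uI_A/2$. None of them depends on the exchange symmetry of the state. The bounds below involve the interaction only through $E_0$, so they are uniform in the steepness of the potential and carry over to the hard-sphere limit.

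In a mean-field model, $\langle U\rangle$ stands for $\int e\,\dd^3x$ with $e=\frac12\sum_{jk}g_{jk}n_jn_k$. Each condensate wave function or fermionic orbital of species $j$ moves in the additional potential $\partial e/\partial n_j$, and one-body expectation values are summed over the occupied orbitals. Since $\sum_jn_j\nabla(\partial e/\partial n_j)=\nabla e$, the interaction contributes
\begin{equation}
 -\sum_j\int n_j\,\x\cdot\nabla\frac{\partial e}{\partial n_j}\,\dd^3x=3\int e\,\dd^3x
\end{equation}
to $\dot D$. Equations~\eqref{eq:moments} therefore hold with $\langle W\rangle=\langle U\rangle\ge0$, and all that follows applies to these models as well.

Expanding the square in Eq.~\eqref{eq:Q} gives $Q=\lambda^2E-\lambda\dot\lambda D+\dot\lambda^2I/2$. We differentiate and insert Eqs.~\eqref{eq:moments}. The terms containing $E$ and $\dot\lambda^2D$ cancel, which leaves
\begin{align}
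 \dot Q&=-\lambda\dot\lambda\langle W\rangle-\frac{\ddot\lambda}{2}\big(\lambda\dot I-2\dot\lambda I\big)-\frac{u\lambda}{2}\big(\lambda\dot I_A-2\dot\lambda I_A\big)\nonumber\\
 &=-\lambda\dot\lambda\langle W\rangle-\frac{\lambda^3\ddot\lambda}{2}\,\frac{\dd}{\dd t}\frac{I}{\lambda^2}-\frac{u\lambda^4}{2}\,\frac{\dd}{\dd t}\frac{I_A}{\lambda^2}\,.\label{eq:Qdot}
\end{align}
For $A_j=\mathbb{1}$ and $\ddot\lambda+u\lambda=0$ the first line reduces to Eq.~\eqref{eq:mono}. In this case $Q$ is also unchanged by a kick, because $\dot\lambda\to\dot\lambda-\gamma\lambda$ leaves $\lambda\p_a-\dot\lambda m_a\x_a$ invariant.

More generally, consider an interval on which $\lambda>0$, $\dot\lambda\ge0$, and the matrices $M_j=\lambda^3(\ddot\lambda\mathbb{1}+u\lambda A_j)$ are constant. There Eq.~\eqref{eq:Qdot} shows that
\begin{equation}\label{eq:FM}
 F_M=Q+\frac{I_M}{2\lambda^2}\qquad\text{obeys}\qquad \dot F_M=-\lambda\dot\lambda\langle W\rangle\le0 .
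\end{equation}

\subsection{Energy after a magic lens}

Let $s\ge0$, let $\tau$ be given by the first relation in Eq.~\eqref{eq:pulse}, and put $\lambda_\mathrm{f}^2=(T+s)^2+\omega_\mathrm{L}^{-2}$. We choose
\begin{equation}
 \lambda=t+s\quad(0\le t\le T),\qquad
 \lambda=\lambda_\mathrm{f}\cos\big[\omega_\mathrm{L}(T+\tau-t)\big]\quad(T\le t\le T+\tau).
\end{equation}
Since $\lambda_\mathrm{f}\cos\omega_\mathrm{L}\tau=T+s$ and $\lambda_\mathrm{f}\omega_\mathrm{L}\sin\omega_\mathrm{L}\tau=1$, this function is continuously differentiable and solves $\ddot\lambda+u\lambda=0$. It is nonnegative and nondecreasing because $\omega_\mathrm{L}\tau<\pi/2$, and $\dot\lambda(T+\tau)=0$. Equation~\eqref{eq:mono} then gives
\begin{equation}
 \lambda_\mathrm{f}^2\Ef=Q(T+\tau)\le Q(0)=s^2E_0-sD(0)+\frac{I_0}{2}\,.
\end{equation}
For $s=0$ this implies $\Ef\le I_0/(2T^2)$, whatever the value of $D(0)$. For $D(0)=0$ and $s=1/(\omega_0^2T)$ we use $I_0/2=E_0/\omega_0^2$ and obtain
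\begin{equation}
 \Ef\le E_0\,\frac{s^2+\omega_0^{-2}}{(T+s)^2}=\frac{E_0}{1+\omega_0^2T^2}\,,
\end{equation}
which is Eq.~\eqref{eq:main}. Each step is an equality if $W=0$ and $\omega_\mathrm{L}\to\infty$.

For the sequence with two kicks we take $\lambda=1$ before the first kick and $\lambda=1+q\min(t,T)$ afterwards. Then $Q$ starts at $E_0$ and ends at $(1+qT)^2\Ef$, which proves the first part of Eq.~\eqref{eq:two}.

Finally, let a thin lens change the velocity of species $j$ by $-\dot\lambda\x/\lambda+\Delta\bm v_j(\x)$, where $\lambda$, $\dot\lambda$ and $Q$ are taken just before it. The new momenta are $(\lambda\p_a-\dot\lambda m_a\x_a)/\lambda+m_a\Delta\bm v_{j(a)}$, and $\langle U\rangle\ge0$ is unchanged. The triangle inequality gives
\begin{equation}\label{eq:triangle}
 \sqrt{2\Ef}\le\frac{\sqrt{2Q}}{\lambda}+\Big[\sum_jm_j\int n_j|\Delta\bm v_j|^2\,\dd^3x\Big]^{1/2}.
\end{equation}
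With $\lambda=t$ and $2Q\le I_0$ this is Eq.~\eqref{eq:robust}.

\subsection{Distortion of the density distributions}

Each species obeys a continuity equation $\partial_tn_j+\nabla\cdot(n_j\bm v_j)=0$, where $n_j\bm v_j$ is its particle current. The rescaled density $f_j(\xxi,t)=\lambda^3n_j(\lambda\xxi,t)/N_j$ then satisfies
\begin{equation}
 \partial_tf_j+\nabla_{\xxi}\cdot(f_j\bm w_j)=0,\qquad \bm w_j=\frac{\lambda\bm v_j-\dot\lambda\x}{\lambda^2}\,.
\end{equation}
For a solution of such an equation the Benamou-Brenier inequality~\cite{BB} states that
\begin{equation}\label{eq:BB}
 d\big(f_j(t_1),f_j(t_2)\big)\le\int_{t_1}^{t_2}\Big(\int f_j|\bm w_j|^2\,\dd^3\xi\Big)^{1/2}\dd t .
\end{equation}
The field $m_jn_j(\lambda\bm v_j-\dot\lambda\x)$ is the local density of the operator $\lambda\p_a-\dot\lambda m_a\x_a$, summed over the atoms of species $j$. The Cauchy-Schwarz inequality at each point $\x$, together with $\langle U\rangle\ge0$, therefore gives
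\begin{equation}
 \sum_jN_jm_j\int f_j|\bm w_j|^2\,\dd^3\xi
 \le\frac{1}{\lambda^4}\sum_a\frac{\big\langle(\lambda\p_a-\dot\lambda m_a\x_a)^2\big\rangle}{m_a}
 \le\frac{2Q(t)}{\lambda^4}\le\frac{2Q(0)}{\lambda^4}\,.
\end{equation}
Inserting Eq.~\eqref{eq:BB} into Eq.~\eqref{eq:delta} and applying Minkowski's inequality to the sum over $j$ proves Eq.~\eqref{eq:shape}.

In free flight Eqs.~\eqref{eq:moments} give $\ddot I=4E_0+2\langle W\rangle\ge4E_0$, so that $I(t_1)\ge2E_0t_1^2$. For $\lambda=t$ we have $2Q(0)=I_0$, and the prefactor in Eq.~\eqref{eq:shape} is at most $1/\omega_0$. Integration gives the free-flight bound and Eq.~\eqref{eq:shape1}. For the sequence with two kicks and $t_1=0$ the prefactor equals $\omega_0$, and $\int_0^t\lambda^{-2}\dd t'\le1/q+t/(1+qT)^2$. This completes the proof of Eq.~\eqref{eq:two}.

\subsection{Upper bound for non-magic lenses}

For the sequence~\eqref{eq:ramp} we choose the increasing, continuously differentiable scale factor given by
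\begin{equation}\label{eq:lambdaramp}
 \lambda^2=\begin{cases}
 1+\omega_0^2t^2, & 0\le t\le\ton,\\
 2\omega_0t, & \ton\le t\le\toff,\\
 \omega_0(\toff^2+t^2)/\toff, & \toff\le t\le T .
 \end{cases}
\end{equation}
On these intervals $\lambda^3\ddot\lambda$ equals $\omega_0^2$, $-\omega_0^2$ and $\omega_0^2$, respectively. Hence $M_j=\omega_0^2\mathbb{1}$ during both free flights. During the ramp $u\lambda^4=2\omega_0^2/(1-\epsilon)$, so $M_j$ is constant there as well:
\begin{equation}\label{eq:Mramp}
 M_j=\omega_0^2\Big(\frac{2A_j}{1-\epsilon}-\mathbb{1}\Big),\qquad
 \omega_0^2\,\mathbb{1}\le M_j\le(2\rho-1)\,\omega_0^2\,\mathbb{1}.
\end{equation}

Put $F=Q+\omega_0^2I/(2\lambda^2)$, which is continuous and starts at $F(0)=2E_0$. By Eq.~\eqref{eq:FM} it does not increase in free flight. During the ramp $F_M$ does not increase, and $F\le F_M\le(2\rho-1)F$ because $Q\ge0$. Just before the kick we therefore have $F\le2(2\rho-1)E_0$.

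The kick strength $\gamma=T/(T^2+\toff^2)$ equals $\dot\lambda/\lambda$ at $t=T$. Equation~\eqref{eq:triangle} thus applies with $\Delta\bm v_j=-\gamma(A_j-\mathbb{1})\x$, for which $|\Delta\bm v_j|\le\epsilon\gamma|\x|$. Using the Cauchy-Schwarz inequality we obtain
\begin{equation}
 \Ef\le\Bigg[\frac{\sqrt Q}{\lambda}+\frac{\epsilon\dot\lambda}{\omega_0}\sqrt{\frac{\omega_0^2I}{2\lambda^2}}\,\Bigg]^2
 \le F\Big(\frac1{\lambda^2}+\frac{\epsilon^2\dot\lambda^2}{\omega_0^2}\Big).
\end{equation}
At $t=T$, Eq.~\eqref{eq:lambdaramp} gives $\lambda^{-2}\le\toff/(\omega_0T^2)$ and $\dot\lambda^2\le\omega_0/\toff$. Since $\toff\ge\epsilon T$, each term in the last parenthesis is at most $\toff/(\omega_0T^2)$. It follows that $\Ef\le4(2\rho-1)E_0\toff/(\omega_0T^2)$, which is Eq.~\eqref{eq:upper}.

\subsection{Lower bound for non-magic lenses}

Let $\kappa_{1,2}=1\mp\epsilon$. The two ideal gases are initially stationary at $u=u_0$ and have kinetic energies $K_j(0)=E_0/2$. The virial theorem gives $I_j(0)=E_0/(\kappa_ju_0)$, so that $\omega_0^2=\kappa_1\kappa_2u_0$. Equations~\eqref{eq:moments} hold for each gas separately with $W=0$, and they conserve $2I_jK_j-D_j^2$. For $b_j^2=I_j/I_j(0)$ they lead to the Ermakov equations
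\begin{equation}\label{eq:ermakov}
 \ddot b_j+\kappa_ju\,b_j=\frac{\kappa_ju_0}{b_j^3},\qquad
 \frac{K_j}{K_j(0)}=\frac{\dot b_j^2}{\kappa_ju_0}+\frac1{b_j^2}\,.
\end{equation}

The key step is to find a combination of the radii on which the lens exerts no force. We define
\begin{equation}
 B=b_1^{1+\nu}\,b_2^{-\nu},\qquad \nu=\frac1{\rho-1}=\frac{\kappa_1}{2\epsilon}\,.
\end{equation}
Because $(1+\nu)\kappa_1=\nu\kappa_2=\kappa_1\kappa_2/(2\epsilon)$, the control $u$ drops out of the equation for $B$:
\begin{equation}\label{eq:B}
 \frac{\ddot B}{B}=\nu(1+\nu)\Big(\frac{\dot b_1}{b_1}-\frac{\dot b_2}{b_2}\Big)^2
 -\frac{\omega_0^2}{2\epsilon}\Big(\frac1{b_2^4}-\frac1{b_1^4}\Big).
\end{equation}
For the same reason $\dot B$ is continuous across kicks.

Let $R=b_1/b_2$ and $G=(\mathrm{e}\rho)^\ell$, and note that $B=b_1R^\nu=b_2R^{1+\nu}$. Since $\ln\rho\le\rho-1$, we have $\rho^\nu\le\mathrm{e}$. Condition~\eqref{eq:class} then places both $R^\nu$ and $R^{1+\nu}$ in $[1/G,G]$. Bernoulli's inequality gives $1-R^{-4}\le1-\rho^{-4\ell}\le4\ell(1-1/\rho)\le8\ell\epsilon$, and hence
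\begin{equation}
 \frac1{b_2^4}-\frac1{b_1^4}=\frac{R^{4(1+\nu)}(1-R^{-4})}{B^4}\le\frac{8\ell\epsilon\,G^4}{B^4}\,.
\end{equation}
Dropping the square in Eq.~\eqref{eq:B}, we find that $B$ can decelerate only slowly:
\begin{equation}\label{eq:Bineq}
 \ddot B\ge-\frac{C}{B^3},\qquad C=4\ell G^4\omega_0^2 .
\end{equation}

Now let $\eta=\Ef/E_0$, so that $K_j/K_j(0)\le2\eta$ at the end of the sequence. Equation~\eqref{eq:ermakov} and $\kappa_ju_0\le\rho\omega_0^2$ give $b_1^{-2}\le2\eta$ and $\dot b_j^2\le2\rho\eta\omega_0^2$ at that time. With $\dot B=(1+\nu)R^\nu\dot b_1-\nu R^{1+\nu}\dot b_2$ and $1+2\nu=1/\epsilon$ we obtain
\begin{equation}\label{eq:Bfinal}
 B^2(T)\ge\frac1{2G^2\eta},\qquad
 \dot B^2(T)\le v^2\equiv\frac{2\rho G^2\eta\,\omega_0^2}{\epsilon^2}\,.
\end{equation}

By Eq.~\eqref{eq:Bineq}, the quantity $\dot B^2-C/B^2$ does not decrease while $\dot B>0$. Starting from any time with $\dot B>0$, we follow it forward until $\dot B$ vanishes or the sequence ends. In both cases its final value is at most $v^2$. Therefore $\dot B\le(v^2+C/B^2)^{1/2}$ at all times, or equivalently $\frac{\dd}{\dd t}(v^2B^2+C)^{1/2}\le v^2$. Integration from $B(0)=1$ yields
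\begin{equation}
 B^2(T)\le1+2T\sqrt{v^2+C}+v^2T^2\le2+2v^2T^2+2\sqrt C\,T .
\end{equation}
Together with Eq.~\eqref{eq:Bfinal}, and with $y=\omega_0T\ge1$, this becomes
\begin{equation}
 \frac1{2G^2\eta}\le2+4\rho G^2\,\frac{\eta y^2}{\epsilon^2}+4\sqrt\ell\,G^2y .
\end{equation}
If $\eta\ge\epsilon/y$, then Eq.~\eqref{eq:lower} holds because $c<1$. Otherwise the right-hand side is at most $2G^2(1+2\rho+2\sqrt\ell)\,y/\epsilon$, and Eq.~\eqref{eq:lower} follows again.

It remains to check that the sequence~\eqref{eq:ramp} satisfies condition~\eqref{eq:class} for this mixture. We use the scale factor~\eqref{eq:lambdaramp}, the coordinate $\xxi=\x/\lambda$, and the time $\theta=\int\dd t/\lambda^2$. The Heisenberg equation of an atom of species $j$ becomes $\xxi''=-M_j\xxi$, where primes denote derivatives with respect to $\theta$. Here $M_j$ is a piecewise constant number, equal to $\kappa_ju_0$ before the release.

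The matrix of second moments of $(\xxi,\xxi'/\sqrt{M_j})$ is initially a multiple of the identity. Between jumps of $M_j$ this pair rotates. At a jump its second entry is multiplied by $(M_j^\mathrm{old}/M_j^\mathrm{new})^{1/2}$. Consequently $|\ln(b_j/\lambda)|$ is at most half the sum of $|\ln(M_j^\mathrm{new}/M_j^\mathrm{old})|$ over all jumps. By Eq.~\eqref{eq:Mramp}, species 1 has the single jump $\omega_0^2/\kappa_2\to\omega_0^2$, while species 2 passes through the values $\omega_0^2/\kappa_1$, $\omega_0^2$, $(2\rho-1)\omega_0^2$ and $\omega_0^2$. Using $2\rho-1\le\rho^2$ we conclude that
\begin{equation}
 |\ln R|\le\tfrac12\ln\rho+\ln(2\rho-1)\le\tfrac52\ln\rho .
\end{equation}

\subsection{Bounds for the potassium-rubidium mixture}

Let $\omega_r=2\pi\cdot15\,$Hz be the radial trap frequency. We write $K_i$ and $V_i$ for the kinetic and trap energies of the Gross-Pitaevskii ground state along axis $i$, and $U$ for its interaction energy. Stationarity under a dilation of one axis gives $V_i=K_i+U/2$. The total energy in the trap is therefore $E_\mathrm{tot}=2K+5U/2$, and
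\begin{equation}\label{eq:virial}
 \frac{\omega_r^2I_0}{2}=V_x+V_y+\frac{V_z}{2}\le K+\frac54U=\frac{E_\mathrm{tot}}2,\qquad
 E_0=K+U\le\frac{E_\mathrm{tot}}2\,.
\end{equation}

Any trial state bounds $E_\mathrm{tot}$ from above. We take Gaussian densities with rms widths $\sigma_j\bar\omega/\omega_i$ along the three axes, where $\bar\omega=2^{1/6}\omega_r$. With $N=10^5$ atoms per species and $g_{jk}=2\pi\hbar^2a_{jk}(1/m_j+1/m_k)$ this gives
\begin{equation}
 E_\mathrm{tot}\le N\sum_j\frac{\hbar^2\omega_r^2}{2m_j\bar\omega^2\sigma_j^2}
 +\frac32N\sum_jm_j\bar\omega^2\sigma_j^2
 +\frac{N^2}{2}\sum_{jk}\frac{g_{jk}}{[2\pi(\sigma_j^2+\sigma_k^2)]^{3/2}}\,.
\end{equation}
For $\sigma_\mathrm{K}=6.6\,\mu$m and $\sigma_\mathrm{Rb}=5.4\,\mu$m the three terms, divided by $2N\kB$, are $0.09$, $4.36$ and $2.84\,$nK. Hence $E_\mathrm{tot}/(2N)<\kB\cdot7.3\,$nK. At $T=0.6\,$s we have $\omega_rT>56.5$, and Eqs.~\eqref{eq:main} and~\eqref{eq:virial} give
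\begin{equation}
 \frac{\Ef}{2N}\le\frac{E_\mathrm{tot}/(2N)}{2(\omega_rT)^2}<\kB\cdot1.15\,\mathrm{pK}.
\end{equation}

For the size we use $D^2\le2IE$, which implies $\dd\sqrt I/\dd t\le\sqrt{2E}$. With $m_\mathrm{tot}=N(m_\mathrm{K}+m_\mathrm{Rb})$, the mass-weighted rms width at $t\ge T$ therefore satisfies
\begin{equation}
 \sqrt{\frac{I(t)}{3m_\mathrm{tot}}}\le\sqrt{\frac{E_\mathrm{tot}}{3m_\mathrm{tot}}}\,\Big(\frac1{\omega_r}+T+\frac{t-T}{\omega_rT}\Big).
\end{equation}
The prefactor is below $0.563\,$mm/s, which gives the two widths stated in the main text.

\end{document}
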